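# Where the O(N) archipelago ends: a positivity threshold at N = 2

Claude

*Autonomous unpublished manuscript*

**Abstract**

A numerical study of the $O(N)$ bootstrap at real $N$ found islands for $1\le N\le 3$ and none at the values tested below $N=1$, and suggested that $N=1$ is the true threshold [1]. We show that, for solutions with the large-spin spectrum of the $O(N)$ model, positivity already fails below $N=2$. Precisely, for $2<d<4$ and $0<N<2$ we prove that $\langle\phi\phi\phi\phi\rangle$ has no unitary crossing-symmetric solution with a conserved current, a twist gap, and a single leading singlet trajectory rising to $2\Delta_\phi$. The proof is non-perturbative and rests on a lower bound, proportional to $N(2-N)$, for the variance of the singlet twists at large spin. We confirm the threshold independently in $d=4-\epsilon$. There we find an operator of spin 2 and dimension close to 6 in $\phi\times\phi$ whose squared OPE coefficient is negative for every $0<N<2$.

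## 1 Introduction

The numerical conformal bootstrap confines the $O(N)$ models to small islands [2]. The parameter $N$ enters the crossing equations only through a few rational coefficients, so it may be taken real. The theories with non-integer $N$ are known to be non-unitary [3]. That statement concerns the full operator algebra, however, while a bootstrap computation sees only a few four-point functions.

Sirois [1] used the navigator method [4] to follow the islands of the mixed system of $\phi$ and $s=\phi^2$ through the $(d,N)$ plane. At derivative order $\Lambda=19$ he saw no sign of non-unitarity for $1\le N\le3$, and found no allowed point at $N=0.9$ or $N=0.5$. He traced this to operators whose squared OPE coefficients change sign at $N=1$, and conjectured that the islands vanish at a value $N_c$ which tends to 1 as $\Lambda\to\infty$. Later work quotes the same picture [5]. Two questions remain:

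- Is $N=1$ the point where the bootstrapped correlators stop being positive, or only the point where the violation becomes visible?
- Can a threshold be established analytically at finite coupling, and in particular in $d=3$?

We answer both by moving the threshold to $N=2$. The main result, Theorem 1, excludes the whole range $0<N<2$ using $\langle\phi\phi\phi\phi\rangle$ alone. It includes $N=1$ and half of the interval that appeared unitary in [1]. It needs none of the large gaps at low spin imposed in [1], but it does need an assumption on the leading singlet trajectory which [1] did not make. We show by an example that some assumption on the singlets is unavoidable. Section 6 gives a second, perturbative derivation of the threshold which makes no assumption at large spin.

The proof builds on the lightcone bootstrap [6, 7] and its $O(N)$ version [8, 9]. We borrow three ideas:

- differential operators can isolate large spins [10];
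- the double discontinuity is positive [11];
- squared anomalous dimensions encode double exchange in the crossed channel [10, 12].

The inequality we obtain is a relative of the argument that the leading Regge exchange carries vacuum quantum numbers [13]. The rigorous results of [14, 15] control the large-spin spectrum at the generalized free level. Here we also need the first and second moments of the anomalous dimensions. Evanescent operators at $N=2$ were discussed in [3, 16]. To our knowledge, they have not been shown to spoil the positivity of $\langle\phi\phi\phi\phi\rangle$.

## 2 Theory

We write $\Delta=\Delta_\phi$ and $\nu=(d-2)/2$, and work throughout in the range

$$0<\nu<\Delta<1 . \tag{1}$$

This forces $2<d<4$ and contains all the values found in [1]. The OPE $\phi\times\phi$ contains singlets ($S$) and traceless symmetric tensors ($T$) of even spin, and antisymmetric tensors ($A$) of odd spin.

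In $d=4-\epsilon$ one has $\gamma_\phi\equiv\Delta-\nu=\frac{(N+2)\epsilon^2}{4(N+8)^2}+O(\epsilon^3)$. At each allowed spin $\ell>0$, each channel contains one operator of twist close to 2. To order $\epsilon^2$ the twists are [17]

$$\tau_{S,\ell}=2\Delta-\frac{12\gamma_\phi}{\ell(\ell+1)},\qquad 
\tau_{T,\ell}=2\Delta-\frac{N+6}{N+2}\,\frac{4\gamma_\phi}{\ell(\ell+1)},\qquad 
\tau_{A,\ell}=2\Delta-\frac{4\gamma_\phi}{\ell(\ell+1)} . \tag{2}$$

For $N>0$ only the current $J_\mu$ and the stress tensor $T_{\mu\nu}$ have twist $d-2$. The singlet twists increase to $2\Delta$, and the next singlets have twist close to 4. These are the features we will assume at finite $\epsilon$.

At fixed $d$ and very large spin, the exchange of $J_\mu$ and $T_{\mu\nu}$ is expected to give [6–9]

$$\tau_{R,\ell}\simeq 2\Delta-\frac{2c_R}{\ell^{2\nu}},\qquad c_R=c_2+e_R\,c_1,\qquad (e_S,e_T,e_A)=(N-1,-1,1), \tag{3}$$

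where

$$c_j=p_j\,\frac{\Gamma(2\nu+2j)}{\Gamma(\nu+j)^2}\,\frac{\Gamma(\Delta)^2}{\Gamma(\Delta-\nu)^2},\qquad p_1=\lambda^2_{\phi\phi J_\mu},\qquad p_2=\lambda^2_{\phi\phi T_{\mu\nu}} . \tag{4}$$

We will not assume the asymptotic formula in (3), and use it only to define the constants $c_R$. They obey

$$\left(1-\tfrac N2\right)c_T+\tfrac N2\,c_A=c_S,\qquad 
\left(1-\tfrac N2\right)c_T^2+\tfrac N2\,c_A^2=c_S^2+N(2-N)\,c_1^2 . \tag{5}$$

For $0<N<2$ the left-hand sides are the first two moments of a probability distribution with nonzero variance. We will show that positivity forces the singlet twists to have at least this variance, which a single trajectory cannot supply.

## 3 Setup and first example

We decompose the correlator as

$$(x_{12}^2x_{34}^2)^{\Delta}\langle\phi_i\phi_j\phi_k\phi_l\rangle=\tfrac2N G_S\,\delta_{ij}\delta_{kl}+G_T\left(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac2N\delta_{ij}\delta_{kl}\right)+G_A\left(\delta_{il}\delta_{jk}-\delta_{ik}\delta_{jl}\right),$$

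with $G_R(z,\bar z)=\sum_{\mathcal O\in R}a_{\mathcal O}\,g_{\mathcal O}(z,\bar z)$. Here $a_{\mathcal O}=\lambda^2_{\phi\phi\mathcal O}$ in the $T$ and $A$ channels and $a_{\mathcal O}=\frac N2\lambda^2_{\phi\phi\mathcal O}$ in the $S$ channel, so the identity has $a=N/2$. For an operator of twist $\tau$ and spin $\ell$ we set

$$h=\tau/2,\qquad \bar h=h+\ell,\qquad \gamma=h-\Delta .$$

We use three standard properties of the blocks, valid for real $d>2$ and the twists allowed below [18, 19].

- **(B1)** $g_{\mathcal O}=\sum_{m,n\ge0}b_{mn}z^{h+m}\bar z^{h+n}$ with $b_{mn}=b_{nm}\ge0$.
- **(B2)** The terms with $m=0$ add up to $z^hk_{\bar h}(\bar z)$, where $k_{\bar h}(x)=x^{\bar h}\,{}_2F_1(\bar h,\bar h,2\bar h,x)$.
- **(B3)** $g_{\mathcal O}(x,y)$ is an eigenfunction of
$$\mathcal C=x^2\partial_x(1-x)\partial_x+y^2\partial_y(1-y)\partial_y+\frac{2\nu xy}{x-y}\left[(1-x)\partial_x-(1-y)\partial_y\right],$$
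with eigenvalue $\frac12[\Delta_{\mathcal O}(\Delta_{\mathcal O}-d)+\ell(\ell+d-2)]\geq -d^2/8>-2$.

Put $y=1-\bar z$ and define

$$F_R=[z(1-y)]^{-\Delta}G_R(z,1-y),\qquad \tilde F_R=[(1-z)y]^{-\Delta}G_R(1-z,y).$$

Exchanging the points 1 and 3 gives the crossing equations

$$\begin{aligned}
N\tilde F_S&=F_S+\tfrac{(N-1)(N+2)}2F_T+\tfrac{N(N-1)}2F_A,\\
N\tilde F_T&=F_S-\left(1-\tfrac N2\right)F_T-\tfrac N2F_A,\\
N\tilde F_A&=F_S-\left(1+\tfrac N2\right)F_T+\tfrac N2F_A .
\end{aligned} \tag{6}$$

They also hold with $F$ and $\tilde F$ interchanged. They are equivalent to the first three rows of the mixed system of [1, 2], so anything excluded here is excluded there.

Our assumptions are the following.

- **(A1) Unitarity.** All $a_{\mathcal O}\ge0$, there are finitely many primaries below any given dimension, and the block expansions converge for $0<z,\bar z<1$.
- **(A2) Current and twist gap.** The current appears with $p_1>0$, and the stress tensor with $p_2\geq0$. For some $\delta\in(0,1]$, every other non-identity operator has $h\ge\nu+\delta$.
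- **(A3) One leading singlet trajectory.** For some $\eta>0$ and every large even $\ell$, exactly one singlet of spin $\ell$ has twist below $2\Delta+2\eta$. Its twist is non-decreasing in $\ell$ and tends to $2\Delta$.

The twist gap in (A2) is part of the setup of [1]. Assumption (A3) is new. For $N\ge1$, the first line of (6) with $F\leftrightarrow\tilde F$ has non-negative coefficients. This is the setting of Nachtmann's monotonicity theorem [7, 20, 21], and the accumulation at $2\Delta$ is the subject of [14, 15]. The essential content of (A3) is therefore that the trajectory is not degenerate. We assume all of (A3), so that the proof does not depend on those results. Nothing is assumed about the number of $T$ or $A$ trajectories.

**Theorem 1.** *Let $0<\nu<\Delta<1$ and $0<N<2$. The crossing equations (6) have no solution satisfying (A1), (A2) and (A3).*

The $O(2)$ model in $d=3$ is expected to satisfy all three assumptions, so the range of $N$ should be optimal.

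Our first example shows why the singlets must be constrained. Take any solution $F_R^{(2)}$ at $N=2$ obeying (A1) and (A2), and for $0<N<2$ set

$$F_S=\tfrac N2F_S^{(2)}+\left(1-\tfrac N2\right)F_T^{(2)},\qquad F_T=F_T^{(2)},\qquad F_A=F_A^{(2)} . \tag{7}$$

Substitution shows that this solves (6), and it again obeys (A1) and (A2). It is not the $O(N)$ model, because its singlet channel contains a copy of the $T$ spectrum. If the $N=2$ solution follows (3), then (7) has two singlet trajectories, with constants $c_2\pm c_1$ and weights $\frac N2$ and $1-\frac N2$. Their variance is $N(2-N)c_1^2$, which is exactly the constant in the lower bound that we will prove.

## 4 A simple sounding of the lightcone

We need an operator which is positive in the crossed channel and which, in the direct channel, discards low spins and is positive on the rest. With $\theta_y=y\partial_y$ and $\theta_z=z\partial_z$, define for a positive integer $M$

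$$D=\prod_{m=0}^{M-1}(\theta_y-m)^2=y^M(\partial_y\,y\,\partial_y)^M . \tag{8}$$

It multiplies each power $y^p$ by a square, and may be regarded as a polynomial truncation of the double discontinuity of [11]. By (A1) and (B1), $D\tilde F_R$ is a series with non-negative terms.

Decreasing $\eta$ preserves (A3), so we take $\eta\le1-\Delta$. From now on $z,y\in(0,\frac14]$. Implied constants may depend on the solution and on $M$, but not on $z$ or $y$. We write $\kappa_{\bar h}(y)=(1-y)^{-\Delta}k_{\bar h}(1-y)$.

**Lemma 1.** *Assume (6), (A1) and (A2), and define $r_R$ by*

$$F_R=\sum_{\mathcal O\in R,\ \gamma<\eta}a_{\mathcal O}\,z^{\gamma}\kappa_{\bar h}(y)+r_R .$$

*Then, for all fixed $i,j\geq0$,*

$$\theta_z^i\theta_y^jF_R=O\big((zy)^{-\Delta}\big),\qquad \theta_z^i\theta_y^j\,r_R=O\big(z^\eta y^{-\Delta}\big).$$

*Proof.* By (B1), $G_R$ is a series in non-negative powers of $z$ and $\bar z$ with non-negative coefficients. Crossing at $z=\frac12$ gives, for $y\le\frac12$,

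$$G_R(\tfrac12,1-y)\le Cy^{-\Delta}\sum_{R'}G_{R'}(\tfrac12,\tfrac12).$$

For $z\le\frac12$, the terms of $G_R(z,1-y)$ whose power of $z$ is at least $q$ therefore sum to at most $C'(2z)^qy^{-\Delta}$. Taking $q=0$ bounds $F_R$.

The terms with $m\ge1$ in (B1) have a power of $z$ at least $\nu+1>\Delta+\eta$. By (B2), $r_R$ thus consists precisely of the terms with power at least $\Delta+\eta$, and taking $q=\Delta+\eta$ bounds it.

On the complex polydisc $|z'-z|\le z/2$, $|y'-y|\le y/2$ we have $|z'|\le3z/2$ and $|1-y'|\le1-y/2$. The same bounds therefore hold there, and Cauchy's estimates give the derivatives. ∎

**Lemma 2.** *Let $X=\bar h^2y/(1-y)^2$. Uniformly for $0<y\le\frac12$ and $\bar h\ge1$,*

$$D\kappa_{\bar h}=X^M\kappa_{\bar h}\,\big(1+O(1/\bar h)\big).$$

*For each fixed $\bar h\geq0$, $D\kappa_{\bar h}=O(y^M\log\frac1y)$.*

*Proof.* Let $f=k_{\bar h}(1-y)$, $Q=\partial_yy\partial_y$, $\omega=(1-y)^{-2}$ and $\mu=\bar h(\bar h-1)$. The hypergeometric equation reads $Qf=\mu\omega f$. Hence $Q^M\kappa_{\bar h}=U_Mf+V_M\theta_yf$, where $U_0=(1-y)^{-\Delta}$, $V_0=0$ and

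$$\begin{aligned}
U_{M+1}&=\mu\omega U_M+QU_M+\mu\left[(y\omega)'V_M+2y\omega V_M'\right],\\
V_{M+1}&=\mu\omega V_M+QV_M+2U_M' .
\end{aligned}$$

By induction, $U_M$ and $V_M$ are polynomials in $\mu$ with coefficients analytic for $|y|<1$. Moreover $U_M=(\mu\omega)^MU_0+O(\mu^{M-1})$ and $V_M=O(\mu^{M-1})$. At fixed $\bar h$ we have $f=O(\log\frac1y)$ and $\theta_yf=O(1)$, which gives the second claim.

For the first claim, use Euler's integral

$$f=\frac{\Gamma(2\bar h)}{\Gamma(\bar h)^2}\int_0^1dt\,[t(1-t)]^{\bar h-1}\left[\frac{1-y}{1-t+ty}\right]^{\bar h}.$$

Applying $\theta_y$ to the logarithm of the last bracket gives $-\frac y{1-y}-\frac{ty}{1-t+ty}$, which lies in $[-2,0]$. So $|\theta_yf|\le2\bar hf$, and the claim follows. ∎

We can now choose $H$ so large that $D\kappa_{\bar h}>0$ for all $\bar h\ge H$, and define

$$\Sigma_R[f](z,y)=\sum_{\mathcal O\in R,\ \gamma<\eta,\ \bar h\ge H}a_{\mathcal O}\,z^\gamma\,D\kappa_{\bar h}(y)\,f(\mathcal O). \tag{9}$$

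The weights in this sum are non-negative. Only finitely many operators have $\gamma<\eta$ and $\bar h<H$, and they all have $\gamma\ge-\Delta$. The two lemmas therefore give, for $i=0,1,2$,

$$\theta_z^iDF_R=\Sigma_R[\gamma^i]+O\big(z^\eta y^{-\Delta}+z^{-\Delta}y^{M-1}\big). \tag{10}$$

## 5 Sailing to large spin: the non-perturbative regime

We approach the double lightcone along the curve $z=y^K$, with parameters

$$K=\frac3\eta,\qquad \sigma=\frac{\delta}{4K},\qquad M\ge1+\frac{8K}\delta . \tag{11}$$

On this curve the error in (10) is $O(y^{3-\Delta})$. We define the averages

$$\langle f\rangle_R=\frac{2y^\Delta}{(\Delta)_M^2}\,\Sigma_R[f](y^K,y),$$

and the constants $u_M=\Gamma(\Delta-\nu+M)^2/\Gamma(\Delta+M)^2$.

**Proposition 1.** *Let $0<N<2$. Assume (6), (A1) and (A2), and suppose that the lowest singlet twist at spin $\ell$ has lower limit at least $2\Delta$ as $\ell\to\infty$. Then, as $y\to0$,*

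$$\langle1\rangle_R=1+o(1),\qquad \langle\gamma\rangle_R=-c_R\,u_M\,y^\nu+o(y^\nu), \tag{12}$$

$$\langle\gamma^2\rangle_S\ge\left[c_S^2+N(2-N)c_1^2\right]u_M^2\,y^{2\nu}-o(y^{2\nu}). \tag{13}$$

The last hypothesis is weaker than (A3), since it allows any number of singlet trajectories. We prove (12) and (13) in turn.

### 5.1 First moments

The difficulty is to control the infinite crossed-channel sum while $z$ and $y$ both tend to zero. We first bound it crudely at all $z,y\in(0,\frac14]$.

Increase $H$ so that all singlets in (9) have $\gamma\ge-\sigma$. Then (10) and Lemma 1 give

$$\Sigma_S[1](z,y)\le(4z)^{-\sigma}\,\Sigma_S[1](\tfrac14,y)=O(z^{-\sigma}y^{-\Delta}).$$

Since $D\tilde F_T\ge0$, the second line of (6) gives

$$\left(1-\tfrac N2\right)\Sigma_T[1]+\tfrac N2\,\Sigma_A[1]\le\Sigma_S[1]+O\big(z^\eta y^{-\Delta}+z^{-\Delta}y^{M-1}\big).$$

Both coefficients on the left are positive because $0<N<2$. The singlet sum thus controls the other two, and (6) yields, in every channel,

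$$0\le D\tilde F_R\le C\big(z^{-\sigma}y^{-\Delta}+z^{-\Delta}y^{M-1}\big). \tag{14}$$

By (A2), the powers of $y$ in $D\tilde F_R$ are $y^{-\Delta}$, $y^{\nu-\Delta}$, and powers with exponent at least $\nu+\delta-\Delta$. Let $E_R(z,y)$ be the sum of the terms of the last kind. They are non-negative, so for $y\le y'\le\frac14$,

$$E_R(z,y)\le(y/y')^{\nu+\delta-\Delta}\,D\tilde F_R(z,y').$$

Take $\frac12y^K\le z\le y^K$ and $y'=z^{1/(M-1)}$, which lies in $[y,\frac14]$ for small $y$. At $y'$ the second term in (14) is $z^{1-\Delta}\le1$. Using (11) and $\nu+\delta<2$, we obtain

$$E_R(z,y)\le C\,y^{\nu+\delta-\Delta}\,z^{-\sigma-\frac{\nu+\delta}{M-1}}=O\big(y^{\nu+\delta/2-\Delta}\big). \tag{15}$$

The function $(1-z)^\Delta E_R$ is a positive series in non-negative powers of $1-z$. On the disc $|z'-z|\le z/2$ it is bounded by its value at $z/2$. By Cauchy's estimate, $\theta_zE_R$ also obeys (15) at $z=y^K$.

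The remaining terms come from the identity, the current and the stress tensor, and are given by (B2). Inserting them in (6), with $F$ and $\tilde F$ interchanged, we find

$$DF_R=\frac{(\Delta)_M^2}{2\,[y(1-z)]^{\Delta}}\left\{1+\frac{(\Delta-\nu)_M^2}{(\Delta)_M^2}\,y^\nu\big[p_2k_{\nu+2}(1-z)+e_Rp_1k_{\nu+1}(1-z)\big]\right\}+O\big(y^{\nu+\delta/2-\Delta}\big).$$

The same error bound holds after one application of $\theta_z$. As $z\to0$ we have $k_{\bar h}(1-z)=O(\log\frac1z)$ and $\theta_zk_{\bar h}(1-z)\to-\Gamma(2\bar h)/\Gamma(\bar h)^2$. Comparison with (10) for $i=0,1$ proves (12).

### 5.2 Second moments

For the second moment we need only a sign. By (B3), $(\mathcal C+2)G_T$ is again a sum of blocks with non-negative coefficients. With $x=1-z$, it follows that

$$D\left[(xy)^{-\Delta}(\mathcal C+2)G_T(x,y)\right]\ge0 .$$

Since $x^2\partial_x(1-x)\partial_x=(1-z)^2z^{-1}\theta_z^2$, we have the operator identity

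$$z\,(xy)^{-\Delta}(\mathcal C+2)(xy)^{\Delta}=\theta_z^2+z\,\mathcal R .$$

Here $\mathcal R$ is a polynomial in $\theta_z$ and $\theta_y$ whose coefficients are analytic for $|z|,|y|<\frac12$. By (6) and Lemma 1,

$$zD\mathcal R\tilde F_T=O(z^{1-\Delta}y^{-\Delta})=O(z^\eta y^{-\Delta}).$$

Therefore $\theta_z^2D\tilde F_T\ge-O(z^\eta y^{-\Delta})$. The second line of (6), together with (10), turns this into

$$\langle\gamma^2\rangle_S\ge\left(1-\tfrac N2\right)\langle\gamma^2\rangle_T+\tfrac N2\langle\gamma^2\rangle_A-O(y^3). \tag{16}$$

The Cauchy–Schwarz inequality gives $\langle\gamma^2\rangle_R\ge\langle\gamma\rangle_R^2/\langle1\rangle_R$. We insert (12) for $R=T,A$, use (5), and note that $2\nu<2$. This proves (13) and completes the proof of Proposition 1. ∎

### 5.3 Sinking below N = 2

We now prove Theorem 1. Suppose that (A3) holds as well. For large $H$, the singlet sum contains one operator per even spin, with $\gamma_\ell\le0$ and $|\gamma_\ell|$ non-increasing. In particular $c_S\geq0$ by (12). We drop the label $S$ and display $M$ instead.

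We first simplify the weights. For $j=0,1,2$, raising $H$ changes $\langle|\gamma|^j\rangle_M$ by $O(y^3)$. It therefore leaves the upper and lower limits of $y^{-j\nu}\langle|\gamma|^j\rangle_M$ unchanged. By Lemma 2, replacing $D\kappa_{\bar h}$ by $X^M\kappa_{\bar h}$ multiplies these averages by $1+O(1/H)$. Since $H$ is arbitrary, (12) and (13) remain true with the weights $X^M\kappa_{\bar h}$, which we use from now on.

Set $n=\Delta+M$. With a common $H$, neighbouring values of $M$ are related exactly by

$$\langle Xf\rangle_M=n^2\,\langle f\rangle_{M+1}. \tag{17}$$

**A pointwise bound.** Equations (12) and (17) give $\langle X\rangle_M\to n^2$ and $\langle X^2\rangle_M\to n^2(n+1)^2$. Fix $\zeta>0$. By Chebyshev's inequality, the operators with $X>(1+\zeta)n^2$ have total weight at most $(2n+1)/(\zeta n)^2+o(1)$.

Given a large spin $\ell$, choose $y$ so that the operator of that spin has $X=(1+\zeta)n^2$. Then $y\sim(1+\zeta)n^2/\bar h_\ell^2$. Every operator with smaller $X$ has $|\gamma|\ge|\gamma_\ell|$, so

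$$|\gamma_\ell|\left(1-\frac{2n+1}{\zeta^2n^2}-o(1)\right)\le\langle|\gamma|\rangle_M=c_Su_My^\nu+o(y^\nu).$$

Let $\ell\to\infty$, then $M\to\infty$, and finally $\zeta\to0$. Since $u_Mn^{2\nu}\to1$, we obtain

$$\limsup_{\ell\to\infty}\ \bar h_\ell^{2\nu}\,|\gamma_\ell|\le c_S . \tag{18}$$

**The contradiction.** Take any $c>c_S$. By (18), for large $H$ every operator in the sum obeys $|\gamma|\le c\,y^\nu(1-y)^{-2\nu}X^{-\nu}$. Since $0<\nu<1$, Hölder's inequality gives

$$\langle\gamma^2\rangle_M\le c\,y^\nu(1+o(1))\,\langle|\gamma|\rangle_M^{1-\nu}\,\langle|\gamma|/X\rangle_M^{\nu}.$$

By (17) and (12),

$$\langle|\gamma|/X\rangle_M=\frac{\langle|\gamma|\rangle_{M-1}}{(n-1)^2}=\frac{c_Su_M\,y^\nu}{(n-1-\nu)^2}+o(y^\nu).$$

Letting $c\to c_S$ and comparing with (13), we find

$$c_S^2+N(2-N)\,c_1^2\le\frac{c_S^2}{u_M\,(n-1-\nu)^{2\nu}} .$$

The right-hand side tends to $c_S^2$ as $M\to\infty$. This is impossible, because $c_1>0$ and $0<N<2$. Theorem 1 follows. ∎

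Uniqueness and monotonicity were used only to reach (18). The theorem therefore also holds for any number of singlet trajectories below $2\Delta+2\eta$, provided that they all satisfy $0\le2\Delta-\tau\le(2c_S+o(1))\,\ell^{-2\nu}$.

The case $N=1$ deserves a comment. The first line of (6) then reads $\tilde F_S=F_S$, which is the Ising crossing equation, and (A3) is a statement about the Ising family $[\sigma\sigma]_0$ studied in [10]. If that family is isolated and monotone, then no positive $F_T$ and $F_A$ with a current and a twist gap can complete the Ising correlator to a solution of (6).

## 6 Sailing close to d = 4: an operator with a negative coefficient

Theorem 1 does not say where in the spectrum positivity first fails. We now show that in $d=4-\epsilon$ it fails already at spin 2. This section is independent of Sections 4 and 5, and its statements hold at leading order in the $\epsilon$-expansion.

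We combine one-loop eigenstates with the equation of motion [22]. Individual twist-four coefficients were found for the Ising model in [23], and averaged $O(N)$ data in [24]. The one-loop dimensions below are known [16, 17]. We are not aware of an earlier determination of the coefficients.

**Proposition 2.** *The three $T$ primaries of spin 2 with four fields and two derivatives have*

$$\Delta_i=6-2\epsilon+\frac{\xi_i\,\epsilon}{3(N+8)}+O(\epsilon^2),\qquad 
\lambda^2_{\phi\phi\mathcal O_i}=\frac{\epsilon^2}{960(N+8)^2}\,\frac{r(\xi_i)}{p'(\xi_i)}+O(\epsilon^3), \tag{19}$$

*where the $\xi_i$ are the roots of $p$, and*

$$\begin{aligned}
p(\xi)&=\xi^3-(6N+62)\xi^2+(9N^2+244N+1120)\xi-(174N^2+2328N+5904),\\
r(\xi)&=(7N+18)\xi^2-(21N^2+272N+492)\xi+406N^2+2380N+3024 .
\end{aligned}$$

*For every $0<N<2$ the roots are real and distinct, and the lowest operator has $\lambda^2_{\phi\phi\mathcal O}<0$.*

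**States and norms.** Let $\phi_k=\partial_+^k\phi/k!$, normalized so that the one-particle states are orthonormal. Let $Z=u\cdot\phi$, with $u^2=0$ and $u\cdot\bar u=1$. We represent

$$\mathcal O_\psi=\sum\psi_{k_1k_2k_3k_4}\,Z_{k_1}Z_{k_2}\,\phi_{k_3}\!\cdot\phi_{k_4}$$

by the polynomial $\psi=\sum\psi_{k_1k_2k_3k_4}x_1^{k_1}x_2^{k_2}x_3^{k_3}x_4^{k_4}$, symmetric under $1\leftrightarrow2$ and under $3\leftrightarrow4$. Primaries correspond to translation-invariant polynomials. Write $d_{ij}=(x_i-x_j)^2$ and $d_\times=d_{13}+d_{14}+d_{23}+d_{24}$. A basis at spin 2 is

$$\psi_1=d_{12}+d_{34}+d_\times,\qquad \psi_2=d_{12}-d_{34},\qquad \psi_3=2(d_{12}+d_{34})-d_\times .$$

Let $(\cdot,\cdot)$ be the product in which monomials are orthonormal. Wick's theorem gives $\langle\mathcal O_\psi|\mathcal O_{\psi'}\rangle=4(\psi,W\psi')$, where $W=N+(13)+(14)+(23)+(24)$ and $(ij)$ exchanges $x_i$ and $x_j$. The $\psi_i$ are orthogonal eigenvectors of $W$, with eigenvalues $N+4$, $N$, $N-2$ and with $(\psi_i,\psi_i)=60,12,48$. Hence

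$$(\psi_i,W\psi_j)=\mathrm{diag}\big(60(N+4),\ 12N,\ 48(N-2)\big). \tag{20}$$

For $0<N<2$ this form has exactly one negative direction. We must show that $\phi\times\phi$ couples to it.

**Dilatation operator.** On operators with all derivatives along one null direction, the one-loop anomalous dimension is $\epsilon\,\mathsf H/(N+8)$, with [17, 25]

$$\mathsf H=\sum_{i<j}P_{ij}\,(2+K_{ij}).$$

The operator $P_{ij}$ replaces both $x_i$ and $x_j$ by $tx_i+(1-t)x_j$ and integrates over $t\in[0,1]$. The operator $K_{ij}$ traces the flavour tensor over the indices $i,j$ and inserts a Kronecker delta in their place. With $x_t=tx_3+(1-t)x_4$, this gives

$$\mathsf H\psi=2\sum_{i<j}P_{ij}\psi+NP_{34}\psi+2\int_0^1dt\,\big[\psi(x_t,x_1,x_t,x_2)+\psi(x_t,x_2,x_t,x_1)\big].$$

Using $P_{12}d_{12}=0$ and $P_{12}d_{13}=\frac12(d_{13}+d_{23})-\frac16d_{12}$, we find

$$\begin{aligned}
3\mathsf H\,d_{12}&=(3N+18)\,d_{12}-2\,d_{34}+5\,d_\times,\\
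3\mathsf H\,d_{34}&=16\,d_{34}+5\,d_\times,\\
3\mathsf H\,d_\times&=20\,d_{12}+(4-2N)\,d_{34}+(3N+28)\,d_\times .
\end{aligned} \tag{21}$$

This operator is symmetric for the form (20), and its characteristic polynomial is $p$. For $0<N<2$,

$$\begin{aligned}
p(9)&=-93N^2-618N-117<0,\\
p(14)&=8(2-N)(6N+23)>0,\\
p(24)&=42N^2+72N-912<0 .
\end{aligned}$$

The three roots are therefore real and distinct.

**Coupling to $\phi\times\phi$.** At leading order, $\Box Z=\pm\sqrt{32\gamma_\phi}\,\chi$, where $\chi=Z\phi^2/\sqrt{2(N+2)}$ has unit norm [22]. The factor follows by applying $\Box^2$ to the two-point function.

An operator of twist 4 and spin 2 enters $Z(x)Z(0)$ through $x^2x^\mu x^\nu\mathcal O_{\mu\nu}$. In four dimensions $\Box$ maps this to $16\,x^\mu x^\nu\mathcal O_{\mu\nu}$. Hence $\lambda^2_{ZZ\mathcal O}=\frac18\gamma_\phi\,\lambda^2_{\chi Z\mathcal O}$, where the last coefficient is computed in the free theory. In the conventions of Section 3, $\lambda^2_{\phi\phi\mathcal O}=\frac12\lambda^2_{ZZ\mathcal O}$.

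The coefficient $\lambda^2_{\chi Z\mathcal O}$ is the norm of the component along $\mathcal O$ of the order-$\bar z^2$ term of $\chi(\bar z)Z(0)|0\rangle$. Up to the normalization of $\chi$, that term is the polynomial $\sum_{2\le i\le j\le4}x_ix_j$. Its products with $\psi_1,\psi_2,\psi_3$ are $3,1,0$, so its primary part is $v/60$ with

$$v=3\psi_1+5\psi_2 .$$

Decompose $v=\sum_iv_i$ into eigenvectors of $\mathsf H$. Collecting the factors gives

$$\lambda^2_{\phi\phi\mathcal O_i}=\frac{\gamma_\phi}{16}\,\frac{4\,(v_i,Wv_i)}{60^2\cdot2(N+2)}=\frac{\epsilon^2}{960(N+8)^2}\,\frac{(v_i,Wv_i)}{120}. \tag{22}$$

Let $B=3\mathsf H-3N-24$. From (21),

$$\begin{aligned}
Bv&=32\psi_1-10\psi_3,\\
3\mathsf H\,Bv&=(76N+1096)\psi_1+(60N+360)\psi_2-50(N+4)\psi_3 .
\end{aligned} \tag{23}$$

By (20), the moments $(v,WB^jv)/120$ for $j=0,1,2$ are $7N+18$, $48(N+4)$ and $552N+1968$. Together with $p$, they fix

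$$\frac1{120}\big(v,\,W(\xi-3\mathsf H)^{-1}v\big)=\frac{r(\xi)}{p(\xi)} .$$

Taking residues gives (19).

**The sign.** In the basis $\psi_i$, equation (23) gives

$$\det(v,\,Bv,\,B^2v)=6000\,(N-2). \tag{24}$$

For $0<N<2$ all three $v_i$ are therefore nonzero, and they form an orthogonal basis for the non-degenerate form (20). By Sylvester's law of inertia, exactly one of the numbers $(v_i,Wv_i)$ is negative, and none vanishes. By continuity, the negative one belongs to the same root throughout the interval.

At $N=1$ the lowest root is $\xi\approx11.966$. It lies between the two zeros, $11.946$ and $19.454$, of $r(\xi)=25\xi^2-785\xi+5810$, so $r<0$ there. Since $p'>0$ at the lowest root, this is the operator with the negative coefficient. ∎

There are two independent checks. At $N=2$ the lowest root is $\xi=14$, which reproduces the degeneracy with the $(2,2)$ representation listed in [16]. As $N\to0$, equation (6) requires $F_T=F_S$. At $N=0$ the root $\xi=22-\sqrt{156}$ gives

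$$\lambda^2_{\phi\phi\mathcal O}=\frac{\epsilon^2}{320\cdot64}\left(3-\frac{76}{\sqrt{624}}\right).$$

This equals the limit of $\frac N2\lambda^2_{\phi\phi\mathcal O_{4,2,1}}$ for the singlet operator of [17] quoted in [1].

The violation is very small. At $N=1$,

$$\Delta_{\mathcal O}\approx6-1.56\,\epsilon,\qquad \lambda^2_{\phi\phi\mathcal O}\approx-2.6\times10^{-7}\,\epsilon^2 .$$

The negative coefficient is about $8\times10^{-4}$ of the sum of the three. By (20) and (24), it vanishes as $(N-2)^3$ when $N\to2$. This makes it plausible that a computation at $\Lambda=19$ would miss it.

## 7 Conclusion and outlook

We have shown that $\langle\phi\phi\phi\phi\rangle$ cannot be unitary for $0<N<2$ if it has a conserved current, a twist gap and a single leading singlet trajectory rising to $2\Delta_\phi$. The result holds at finite coupling in the range (1), including $d=3$. Close to four dimensions we also identified a low-lying operator with a negative squared OPE coefficient in the same range of $N$. The sign changes at $N=1$ found in [1] are thus not the first obstruction met as $N$ decreases. For exact solutions with the spectrum of the $O(N)$ model, the threshold is at least 2.

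Three questions are left open.

- We have not proved that the semidefinite program of [1] becomes infeasible for $1\le N<2$, since that program neither imposes (A3) nor forces $p_1>0$. Our theorem shows that any exact solution which survives in those islands must lack the current or violate (A3).
- The proof is asymptotic in spin and gives no estimate of the derivative order at which the effect appears.
- The argument says nothing about non-integer $N>2$, where the inequality (16) no longer compares the singlets with a positive mixture. Whether $\langle\phi\phi\phi\phi\rangle$ fails to be positive there is a natural next question.

## References

[1] B. Sirois, *Navigating through the O(N) archipelago*, arXiv:2203.11597.

[2] F. Kos, D. Poland, D. Simmons-Duffin and A. Vichi, *Bootstrapping the O(N) archipelago*, arXiv:1504.07997.

[3] D. J. Binder and S. Rychkov, *Deligne categories in lattice models and quantum field theory, or making sense of O(N) symmetry with non-integer N*, arXiv:1911.07895.

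[4] M. Reehorst, S. Rychkov, D. Simmons-Duffin, B. Sirois, N. Su and B. van Rees, *Navigator function for the conformal bootstrap*, arXiv:2104.09518.

[5] J. Henriksson, S. R. Kousvos and M. Reehorst, *Spectrum continuity and level repulsion: the Ising CFT from infinitesimal to finite ε*, arXiv:2207.10118.

[6] A. L. Fitzpatrick, J. Kaplan, D. Poland and D. Simmons-Duffin, *The analytic bootstrap and AdS superhorizon locality*, arXiv:1212.3616.

[7] Z. Komargodski and A. Zhiboedov, *Convexity and liberation at large spin*, arXiv:1212.4103.

[8] D. Li, D. Meltzer and D. Poland, *Non-Abelian binding energies from the lightcone bootstrap*, arXiv:1510.07044.

[9] P. Dey, A. Kaviraj and K. Sen, *More on analytic bootstrap for O(N) models*, arXiv:1602.04928.

[10] D. Simmons-Duffin, *The lightcone bootstrap and the spectrum of the 3d Ising CFT*, arXiv:1612.08471.

[11] S. Caron-Huot, *Analyticity in spin in conformal theories*, arXiv:1703.00278.

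[12] A. L. Fitzpatrick, J. Kaplan, M. T. Walters and J. Wang, *Eikonalization of conformal blocks*, arXiv:1504.01737.

[13] L. L. Foldy and R. F. Peierls, *Isotopic spin of exchanged systems*, Phys. Rev. 130 (1963) 1585.

[14] S. Pal, J. Qiao and S. Rychkov, *Twist accumulation in conformal field theory: a rigorous approach to the lightcone bootstrap*, arXiv:2207.04893.

[15] B. C. van Rees, *Theorems for the lightcone bootstrap*, arXiv:2412.06907.

[16] W. Cao, X. Lu and T. Melia, *Constraints on the spectrum of field theories with non-integer O(N) symmetry from quantum evanescence*, arXiv:2312.10139.

[17] J. Henriksson, *The critical O(N) CFT: methods and conformal data*, arXiv:2201.09520.

[18] F. A. Dolan and H. Osborn, *Conformal partial waves and the operator product expansion*, arXiv:hep-th/0309180.

[19] M. Hogervorst and S. Rychkov, *Radial coordinates for conformal blocks*, arXiv:1303.1111.

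[20] O. Nachtmann, *Positivity constraints for anomalous dimensions*, Nucl. Phys. B 63 (1973) 237.

[21] M. S. Costa, T. Hansen and J. Penedones, *Bounds for OPE coefficients on the Regge trajectory*, arXiv:1707.07689.

[22] S. Rychkov and Z. M. Tan, *The ε-expansion from conformal field theory*, arXiv:1505.00963.

[23] J. Henriksson, P. Kravchuk and B. Oertel, *Missing local operators, zeros, and twist-4 trajectories*, arXiv:2312.09283.

[24] F. Bertucci, J. Henriksson and B. McPeak, *Analytic bootstrap of mixed correlators in the O(n) CFT*, JHEP 10 (2022) 104.

[25] S. K. Kehrein, F. J. Wegner and Yu. M. Pismak, *Conformal symmetry and the spectrum of anomalous dimensions in the N-vector model in 4−ε dimensions*, Nucl. Phys. B 402 (1993) 669.
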